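\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

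\title{A Zeitlin model for the 3-D Euler equations\\ without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeitlin's model replaces the 2-D Euler equations by geodesic equations on a matrix group. Modin and Preston extended it to axisymmetric flows on the 3-sphere. We remove the symmetry assumption, using the same Lie algebra $\su(n)\ltimes\su(n)$. On the 3-sphere, on flat 3-tori, and on every closed oriented Riemannian 3-manifold with vanishing first Betti number, we identify this algebra with the span of the lowest curl eigenfields in such a way that energy and helicity are represented exactly. Brackets, smooth solutions, curvature and Jacobi fields converge at the rate $n^{-r}$, where $r$ may be prescribed at will. We also prove that one feature of the 2-D model must be given up: on the 3-sphere, convergent Lie brackets on sums of curl eigenspaces cannot be rotation equivariant.
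\\[1ex]
\textbf{Keywords:} 3-D Euler equations, Zeitlin's model, Euler--Arnold equations, helicity, convergence
\\[1ex]
\textbf{MSC2020:} 35Q31, 76M60, 65M12, 17B66, 53D25
\end{abstract}

\tableofcontents

\section{Introduction}

The motion of an ideal fluid is determined by a Lie bracket and an inner product, as Arnold~\cite{Ar} discovered. Keeping finitely many modes preserves the inner product but destroys the Jacobi identity. In two dimensions Zeitlin~\cite{Ze1,Ze2} repaired this by giving the retained modes the bracket of $\su(n)$. Solutions of his model converge to those of the Euler equations \cite{Ga,MoVi}, and so do its curvature and Jacobi fields~\cite{MoPe}. Modin and Preston~\cite{MoPr} found such a model for the 3-D flows on $S^3$ that commute with the Hopf field, and Roop~\cite{Ro} carried it over to axisymmetric magnetohydrodynamics. Both constructions rest on a reduction to the 2-sphere.

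For general 3-D flows the existence of such a model has been in doubt. It has been regarded as impossible, because the Casimir functions of the 2-D theory are missing~\cite{WoDuMa}. Dullin, Meiss and Worthington~\cite{DuMeWo} suspected that a structure preserving truncation does exist, but did not find one. Sullivan~\cite{Su} studied finite-dimensional ``fluid algebras'', which carry an energy and a helicity, and proposed to restore the Jacobi identity in approximations of a 3-D fluid up to homotopy. The closest work to ours is the vakonomic discretization of Roy-Chowdhury, Nabizadeh, Gross, Gruber and Chern~\cite{Vak}. It is a Lie--Poisson system on skew-symmetric matrices and applies in three dimensions. Its trajectories are sub-Riemannian geodesics, and we know of no convergence theorem for it.

Here we show that the full 3-D Euler equations have a Zeitlin model, of any prescribed order of accuracy. The phase space is the span of the first $n^2-1$ positive and the first $n^2-1$ negative curl eigenfields, with its usual $L^2$ metric. The Lie algebra is that of Modin and Preston with its one-dimensional center removed, and its invariant form is exactly the helicity. The bracket converges to the bracket of vector fields, and solutions converge for as long as the Euler solution is smooth (Theorem~\ref{thm:main}). Curvature and Jacobi fields converge as well (Theorem~\ref{thm:jacobi}). In Sullivan's language, the fluid is approximated by fluid algebras that satisfy the Jacobi identity strictly. One might ask in addition for rotation equivariance, which Zeitlin's model has on $S^2$. Theorem~\ref{thm:nogo} shows that this is impossible on $S^3$.

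Three ingredients are borrowed. We represent vector fields by truncated transport operators, as in \cite{Pa,Vak}, and vorticities by Clebsch variables, as in \cite{MaWe,Vak}. We also trivialize an invariant form by passing to paths, a device familiar from the Wess--Zumino term (cf.~\cite{BCSS}). The new step exploits the indefiniteness of helicity. The truncation errors are not small, but they are almost null for the invariant form. They can therefore be contracted by a transformation that preserves this form, and we find one that keeps the dynamics stable.

The result is an existence theorem. Unlike the model in \cite{MoPr}, ours is not given by a closed formula, and we make no claim about its computational efficiency.

\section{Background}

\subsection{General aspects}

Let $M$ be a closed connected oriented Riemannian 3-manifold, and let $\fg$ be the space of curls of smooth vector fields. The operator $\curl$ is invertible on $\fg$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $\|\cdot\|_j$ for $C^j$ norms. The Lie bracket and the helicity form on $\fg$ are
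\[
[v,w]=\curl(w\times v),\qquad h(v,w)=\langle\curl^{-1}v,w\rangle .
\]
The form $h$ is symmetric and nondegenerate. It is invariant, since $h([u,v],w)=-\int_M(u\times v)\cdot w$ is alternating. With the convention $\ad_u=-[u,\cdot]$, invariance gives
\begin{equation}\label{eq:adstar}
\ad^\star_uv=\curl^{-1}[u,\curl v]
\end{equation}
for the $L^2$ adjoint. The Euler--Arnold equation $\dot u+\ad^\star_uu=0$ is therefore
\begin{equation}\label{eq:euler}
\dot\omega+[u,\omega]=0,\qquad \curl u=\omega .
\end{equation}
If the first Betti number of $M$ vanishes, then $\fg$ contains all divergence free fields and \eqref{eq:euler} is the Euler equation. The same is true on a flat torus, once the mean velocity has been removed by a Galilean transformation. Our results hold for \eqref{eq:euler} on every $M$.

Choose an orthonormal basis $v_i$, $i\in\mathbb Z\setminus\{0\}$, of eigenfields in $\fg$, with $\curl v_i=\lambda_iv_i$, where $\lambda_i$ is nondecreasing and has the sign of $i$. By B\"ar's Weyl law~\cite{Ba}, each of the intervals $(0,\lambda]$ and $[-\lambda,0)$ contains $\operatorname{vol}(M)\lambda^3/6\pi^2+O(\lambda^2)$ eigenvalues. Hence $|\lambda_i|$ is comparable to $|i|^{1/3}$. Set
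\[
V_n=\operatorname{span}\{v_i:|i|<n^2\},
\]
and let $\Pi_n$ be the orthogonal projection onto $V_n$. Elliptic regularity and Sobolev embedding give, for $\lambda\ge1$,
\begin{equation}\label{eq:bernstein}
\|v\|_j\le C_j\lambda^{j+2}\|v\|_{L^2}\qquad\text{if } v\in\operatorname{span}\{v_i:|\lambda_i|\le\lambda\}.
\end{equation}
They also show that the part of a smooth field with $|\lambda_i|>\lambda$ decays faster than any power of $\lambda$ in every $C^j$ norm.

\subsection{The Lie algebra of the axisymmetric model}

Let $\fs_n=\su(n)\ltimes\su(n)$ be the space of pairs $X=(A,B)$ with
\begin{equation}\label{eq:sn}
[X,X']=\big([A,A'],\,[A,B']+[B,A']\big),\qquad \beta(X,X')=-\tr(AB'+BA').
\end{equation}
The form $\beta$ is invariant and has signature $(n^2-1,n^2-1)$. We also use the Hilbert--Schmidt norm $|X|^2=-\tr(A^2+B^2)$, for which $|[X,X']|\le C|X||X'|$ uniformly in $n$.

The model in \cite[Theorem~1]{MoPr} lives on $\su(n)\times\mathfrak u(n)$, with the bracket
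\[
\tfrac1\hbar\big([P,P'],\,[P,B']+[B,P']-[P,P']\big).
\]
The map $(P,B)\mapsto(P,B-P)/\hbar$ is an isomorphism from this algebra onto $\fs_n\oplus\mathbb R$. Thus we keep the algebra of \cite{MoPr}, and change the way in which matrices correspond to vector fields.

\section{The path algebra and its discretization}

We first write $\fg$ as a quotient of an algebra on which helicity looks like $\beta$.

For $v\in\fg$ let $L_vf=v\cdot\nabla f$, a skew-symmetric operator on real functions. Let $\cS$ be the space of integral operators with a smooth real kernel $Z(y,z)=-Z(z,y)$. The commutator $[L_v,Z]\in\cS$ has the kernel $(v(y)\cdot\nabla_y+v(z)\cdot\nabla_z)Z$. Define the Clebsch map $\mu\colon\cS\to\fg$ by $\mu Z=\curl(\nabla_zZ(y,z)|_{z=y})$. Then
\begin{equation}\label{eq:clebsch}
-\tr(L_vZ)=h(v,\mu Z),\qquad \mu[L_v,Z]=[v,\mu Z].
\end{equation}
The first identity results from integrating the kernel of $L_vZ$ over the diagonal. The second follows from the first, since $h$ and the trace are invariant.

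Fix an isometric embedding $(q_a)$ of $M$ in a Euclidean space, and put
\[
(\zeta v)(y,z)=\tfrac12\sum_a\big(f_a(y)q_a(z)-q_a(y)f_a(z)\big),\qquad f_a=\nabla q_a\cdot\curl^{-1}v .
\]
Since $\sum_af_a\nabla q_a=\curl^{-1}v$, we have $\mu\zeta v=v$.

Let $\fc=C^\infty([0,1],\cS)$, with the $C^j$ norms of functions on $[0,1]\times M\times M$. We regard $\zeta v$ as a constant path. For $Z,Y\in\fc$ set
\[
x_Z(s)=\int_0^s\mu Z(s')\,ds',\qquad \pi Z=x_Z(1),\qquad [Z,Y]_\fc=[L_{x_Z},Y]-[L_{x_Y},Z].
\]
Then $\pi\zeta v=v$. Directly from the definitions and elliptic regularity,
\begin{equation}\label{eq:loss}
\|x_Z\|_j\le C\|Z\|_{j+2},\qquad \|\zeta v\|_j\le C\|v\|_j,\qquad \|[Z,Y]_\fc\|_j\le C\|Z\|_{j+2}\|Y\|_{j+2}.
\end{equation}

\begin{proposition}\label{prop:path}
We have $x_{[Z,Y]_\fc}=[x_Z,x_Y]$. Thus $\fc$ is a Lie algebra and $\pi\colon\fc\to\fg$ is a homomorphism. Moreover,
\begin{equation}\label{eq:transgress}
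h(\pi Z,\pi Y)=-\int_0^1\tr\big(L_{x_Z}Y+L_{x_Y}Z\big)\,ds .
\end{equation}
If $u\colon[0,T]\to\fg$ is smooth and $t_0\in[0,T]$, the problem $\dot Y+[\zeta u,Y]_\fc=0$, $Y(t_0)=Y_0$, has a solution with $\|Y(t)\|_j\le C\|Y_0\|_{j+2}$. It stays in $\ker\pi$ if $Y_0\in\ker\pi$.
\end{proposition}

\begin{proof}
By \eqref{eq:clebsch}, $\mu[Z,Y]_\fc=\partial_s[x_Z,x_Y]$, which gives the first identity. Hence $Z\mapsto(x_Z,Z)$ embeds $\fc$ as a subalgebra of the paths in $\fg\ltimes\cS$. The right side of \eqref{eq:transgress} equals $\int_0^1\partial_sh(x_Z,x_Y)\,ds$, again by \eqref{eq:clebsch}.

For the last assertions, solve in turn the linear transport equations
\[
\dot x+[su,x]=0,\quad x(t_0)=x_{Y_0},\qquad\qquad \dot Y+[L_{su},Y]=[L_x,\zeta u],\quad Y(t_0)=Y_0 .
\]
The method of characteristics gives the bound. Both $\mu Y$ and $\partial_sx$ solve $\dot\xi+[su,\xi]=[x,u]$ with the same data, and $x$ vanishes at $s=0$. So $x=x_Y$, and $Y$ is the required solution. If $x$ vanishes at $s=1$ initially, it does so for all time.
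\end{proof}

\subsection{Spatial discretization}

We can now state the main result. It is proved in Sections~\ref{sec:construction} and~\ref{sec:convergence}, by truncating $\fc$.

\begin{theorem}\label{thm:main}
For every integer $r\ge1$ there are linear isomorphisms $\cT_n\colon V_n\to\fs_n$, $n\ge2$, depending only on $M$, $r$ and $n$, such that the Lie brackets
\[
[v,w]_n=\cT_n^{-1}[\cT_nv,\cT_nw]
\]
on $V_n$ have the following properties.
\begin{enumerate}
\item[(i)] We have $\beta(\cT_nv,\cT_nw)=h(v,w)$. Consequently, the Euler--Arnold equation for $[\cdot,\cdot]_n$ and the $L^2$ metric is
\begin{equation}\label{eq:model}
\dot\omega_n+[u_n,\omega_n]_n=0,\qquad\curl u_n=\omega_n .
\end{equation}
Its solutions are global and conserve the energy $\langle u_n,u_n\rangle$ and the helicity $\langle u_n,\omega_n\rangle$.
\item[(ii)] For all $v,w\in\fg$,
\[
\big\|[\Pi_nv,\Pi_nw]_n-[v,w]\big\|_r\le Cn^{-r}.
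\]
\item[(iii)] If $\omega$ is a smooth solution of \eqref{eq:euler} on $[0,T]$, and $\omega_n$ solves \eqref{eq:model} with $\omega_n(0)=\Pi_n\omega(0)$, then
\[
\sup_{0\le t\le T}\big(\|u_n-u\|_r+\|\omega_n-\omega\|_r\big)\le Cn^{-r}.
\]
\end{enumerate}
The constants depend on $M$, $r$ and the smooth data, but not on $n$.
\end{theorem}

\subsection{Casimir functions}

In the variables $(A,B)=\cT_n\omega_n$ and $(P,R)=\cT_nu_n$, equation \eqref{eq:model} reads
\[
\dot A+[P,A]=0,\qquad \dot B+[P,B]+[R,A]=0 .
\]
For every real polynomial $f$ we have $\tr(f(iA)[R,A])=0$. Therefore
\[
\tr f(iA)\qquad\text{and}\qquad i\tr\big(f(iA)B\big)
\]
are conserved whatever $(P,R)$ is, so they are Casimir functions. They have the same form as in \cite{MoPr}. For $f(x)=x$ the second one is half the helicity. We do not claim that the others have continuum limits.

\section{Construction of the model}\label{sec:construction}

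We use a small number $\alpha>0$, a large even integer $k$, and
\[
N=\lfloor n^\alpha\rfloor,\qquad \eps=N^{-k/2},\qquad\delta=n^{-2/3}.
\]
For numbers, $a\preceq b$ means $a\le CN^cb$. For sets, $S\preceq S'$ means $S\subset CN^cS'$, and a vector is treated as a set with one element. \emph{The exponent $c$ is always an absolute constant; in particular, it does not depend on $k$ or $\alpha$.} The constant $C$ may depend on $M$, $k$, $\alpha$, $T$ and on \emph{fixed} smooth fields, meaning fields that do not vary with $n$. It is uniform when these range over a bounded subset of $C^\infty$.

The symbol $\preceq$ is used finitely many times, so one absolute constant $c_0\ge7$ bounds all the exponents. We take $\alpha=1/(4c_0)$ and $k>(4r+4)/\alpha$. Then, for large $n$,
\begin{equation}\label{eq:parameters}
N^{c_0}\le n^{1/4},\qquad N^{2c_0}\delta\to0,\qquad \eps\le n^{-2r-2}\le\delta^2 .
\end{equation}
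We assume throughout that $n$ is large. For the finitely many remaining $n$, any isometry from $(V_n,h)$ to $(\fs_n,\beta)$ will do.

\subsection{Truncation}

Let $\Lambda=(1-\Delta)^{1/2}$ act on functions. Let $\cH$ be the span of its real eigenfunctions with eigenvalue at most $N$, and let $Q$ be the orthogonal projection onto $\cH$. Then $d=\dim\cH\le CN^3$. We place $N$ copies of $\mathfrak{so}(\cH)$ along the diagonal in the upper left corner of $\su(n)$, and call the resulting subalgebra $\fk$. We have an orthogonal decomposition
\[
\su(n)=\fk\oplus\fm\oplus\fz,\qquad \dim\fm\le2nNd,
\]
where $\fz=\su(n-Nd)$ is the lower right block, which commutes with $\fk$. The subalgebra $\fd=\fk\ltimes\fk$ of $\fs_n$ has dimension at most $CN^7$. Its orthogonal complement $\fd^\perp$ is the same for $\beta$ and for $|\cdot|$, and $[\fd,\fd^\perp]\subset\fd^\perp$. Let $\BB$ be the unit ball of $|\cdot|$ in $\fd$.

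Let $s_j$ and $w_j$, $1\le j\le N$, be the Gauss--Legendre nodes and weights on $[0,1]$. Guided by \eqref{eq:transgress}, we define $\tau\colon\fc\to\fd$ and $p\colon\fg\to\fd$ by
\[
\tau Z=\Big(\diag\big(QL_{x_Z(s_j)}Q\big),\ \diag\big(w_jQZ(s_j)Q\big)\Big),\qquad p=\tau\zeta .
\]
The errors of this truncation lie in multiples of
\[
J=\big\{(A,B)\in\fd:\ \|A\Lambda^{-k}\|\le\eps^2,\ \|B\|\le\eps^2\big\}.
\]
Here the norms are operator norms on $\cH^N$, on which $\Lambda$ acts blockwise. Note that $A$ may have size one near the cutoff. Since $1\le\Lambda\le N$ on $\cH$, we have
\[
\eps^2\BB\subset J\preceq\BB,\qquad |\tau Z|\preceq\|Z\|_2 .
\]
For a fixed smooth curve $u\colon[0,T]\to\fg$, let $\Phi=\Phi(t,t_0)$ be the solution operator of $\dot X+[pu,X]=0$ on $\fs_n$. It preserves $\beta$, $\fd$ and $\fd^\perp$. Estimates for $\Phi$ are uniform in $t,t_0\in[0,T]$.

\begin{lemma}\label{lem:trunc}
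Let $\|Z\|_{k+2}\le1$ and $\|Y\|_{k+2}\le1$. Then
\begin{enumerate}
\item[(a)] $[\tau Z,\tau Y]-\tau[Z,Y]_\fc\preceq J$, \ $[\tau Z,J]\preceq J$, \ and $[J,J]\preceq J$;
\item[(b)] $|\beta(\tau Z,\tau Y)-h(\pi Z,\pi Y)|\preceq\eps^2$, \ $|\beta(\tau Z,J)|\preceq\eps^2$, \ and $|\beta(J,J)|\preceq\eps^2$;
\item[(c)] $\Phi J\preceq J$, and $|\Phi X|\preceq|X|$ for all $X\in\fs_n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. There is a second source of error, namely that $\zeta$ is a homomorphism only modulo $\ker\pi$. We collect both in the compact symmetric convex set
\[
G=\overline{\{\tau Y:\ \pi Y=0,\ \|Y\|_{k+2}\le1\}}+J .
\]
It satisfies $\eps^2\BB\subset G\preceq\BB$. The next lemma says that $G$ behaves like a null ideal.

\begin{lemma}\label{lem:G}
Let $\|v\|_{k+2}\le1$ and $\|w\|_{k+2}\le1$. Then
\begin{gather*}
[G,G]\preceq G,\qquad [pv,G]\preceq G,\qquad [pv,pw]-p[v,w]\preceq G,\qquad \Phi G\preceq G,\\
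|\beta(G,G)|\preceq\eps^2,\qquad|\beta(pv,G)|\preceq\eps^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The second line follows from Lemma~\ref{lem:trunc}(b). For the first line we must recover the derivatives lost in \eqref{eq:loss}.

Let $\pi Y=0$ and $\|Y\|_k\le1$. Standard smoothing at the scale $1/N$ gives $Y=Y_1+Y_2$ in $\fc$, with $\|Y_1\|_{k+6}\le CN^6$ and $\|Y_2\|_4\le CN^{4-k}$. The map $1-\zeta\pi$ projects onto $\ker\pi$, fixes $Y$, and loses two derivatives. Hence $Y'=(1-\zeta\pi)Y_1$ satisfies
\begin{equation}\label{eq:smooth}
\pi Y'=0,\qquad\|Y'\|_{k+4}\preceq1,\qquad\tau(Y-Y')\preceq\eps^2\BB\subset J .
\end{equation}
In particular $\tau Y\preceq G$. Apply this to $[Z,Y]_\fc$, where $\pi Y=0$ and $Z,Y$ are bounded in $C^{k+2}$, and also to $[\zeta v,\zeta w]_\fc-\zeta[v,w]$. These elements lie in $\ker\pi$ and are bounded in $C^k$. Together with Lemma~\ref{lem:trunc}(a), this proves the three bracket relations.

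By \eqref{eq:smooth} and Lemma~\ref{lem:trunc}(c), it remains to show that $\Phi\tau Y_0\preceq G$ when $\pi Y_0=0$ and $\|Y_0\|_{k+4}\le1$. The solution $Y(t)$ from Proposition~\ref{prop:path} is bounded in $C^{k+2}$ and lies in $\ker\pi$, so $\tau Y(t)\preceq G$. By Lemma~\ref{lem:trunc}(a), $\frac{d}{dt}\tau Y+[pu,\tau Y]\preceq J$. Duhamel's formula and Lemma~\ref{lem:trunc}(c) give $\tau Y(t)-\Phi\tau Y_0\preceq J$.
\end{proof}

\subsection{A self-dual norm}

For $S\subset\fd$ let $S^\circ=\{X\in\fd:|\beta(X,S)|\le1\}$, so that $\BB^\circ=\BB$. We want a ball that is essentially its own polar and in which $G$ is small. We take
\[
D=\eps^{-1}G+(\BB\cap\eps G^\circ).
\]
Let $\nn{\cdot}$ be the norm on $\fd$ with unit ball $D$. Extend it to $\fs_n$ by $\nn{X+X^\perp}=\nn X+\eps^{-1}|X^\perp|$ for $X\in\fd$ and $X^\perp\in\fd^\perp$.

\begin{proposition}\label{prop:norm}
We have $D^\circ\preceq D$. For all $X,X'\in\fs_n$ and $v,w\in\fg$,
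\begin{gather}
\eps|X|\preceq\nn X\preceq\eps^{-1}|X|,\qquad|\beta(X,X')|\preceq\nn X\,\nn{X'},\label{eq:N1}\\
\nn{[X,X']}\preceq\eps^{-1}\nn X\,\nn{X'},\label{eq:N2}\\
\nn{pv}\preceq\|v\|_2+\eps\|v\|_{k+2},\qquad\nn{[pv,X]}\preceq\|v\|_{k+2}\,\nn X,\label{eq:N3}\\
\nn{[pv,pw]-p[v,w]}\preceq\eps\|v\|_{k+2}\|w\|_{k+2},\label{eq:N4}\\
\nn{\Phi X}\preceq\nn X .\label{eq:N5}
\end{gather}
If $X,X'\in\fd^\perp$, the factor $\eps^{-1}$ in \eqref{eq:N2} can be replaced by $\eps$.
\end{proposition}

\begin{proof}
We have $\eps\BB\subset\eps^{-1}G\subset D\preceq\eps^{-1}\BB$. Also $|\beta(D,D)|\preceq1$, because $|\beta(G,G)|\preceq\eps^2$. This gives \eqref{eq:N1}.

Let $X\in D^\circ$. Then $X\in\eps G^\circ$, and by the bipolar theorem $X\in(\BB\cap\eps G^\circ)^\circ\subset\BB+\eps^{-1}G$. Write $X=b+\eps^{-1}g$ accordingly. Since $G\preceq\eps^2G^\circ$, we get $b=X-\eps^{-1}g\preceq\eps G^\circ$. So $b\preceq\BB\cap\eps G^\circ$, and $X\preceq D$.

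Suppose that a linear map $S$ of $\fd$, with $\beta$-adjoint $S^\dagger$, satisfies $S\BB\preceq\BB$, $SG\preceq G$ and $S^\dagger G\preceq G$. The last condition gives $SG^\circ\preceq G^\circ$, and hence $SD\preceq D$. By Lemmas~\ref{lem:trunc} and~\ref{lem:G}, this applies to the following maps:
\begin{itemize}
\item $[g,\cdot]$ for $g\in G$, and $[pv,\cdot]$ for $\|v\|_{k+2}\le1$, which are skew for $\beta$;
\item $\Phi(t,t_0)$, whose adjoint is $\Phi(t_0,t)$.
\end{itemize}
We obtain $[G,D]\preceq D$ and, on $\fd$, both \eqref{eq:N5} and the second half of \eqref{eq:N3}. Since also $[\BB,\BB]\preceq\BB\subset\eps^{-1}D$, we obtain \eqref{eq:N2} on $\fd$.

The first half of \eqref{eq:N3} holds because $pv\preceq\|v\|_2\BB$ and $pv\preceq\eps^2\|v\|_{k+2}G^\circ$. Estimate \eqref{eq:N4} follows from Lemma~\ref{lem:G} and $G\subset\eps D$.

Finally, let $X'\in\fd^\perp$. For $X\in\fd$ we have $\nn{[X,X']}\le C|X|\,\nn{X'}$. For $X\in\fd^\perp$ we have $\nn{[X,X']}\preceq\eps^{-1}|X||X'|=\eps\nn X\,\nn{X'}$. Together with \eqref{eq:N1} and Lemma~\ref{lem:trunc}(c), these prove the remaining cases.
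\end{proof}

\subsection{Matching matrices with eigenfields}

Let $V_\flat=\operatorname{span}\{v_i:|\lambda_i|\le N^{1/8}\}$. By \eqref{eq:bernstein} and \eqref{eq:N3},
\begin{equation}\label{eq:low}
\|v\|_{k+3}\preceq\eps^{-1/4}\|v\|_{L^2},\qquad \|v\|_3+\nn{pv}\preceq\|v\|_{L^2}\qquad(v\in V_\flat).
\end{equation}
Define an $h$-symmetric operator $\Theta$ on $V_\flat$ by $\beta(pv,pw)=h((1+\Theta)v,w)$. By Lemma~\ref{lem:trunc}(b) and \eqref{eq:low}, its $L^2$ operator norm is $\preceq\eps^{3/2}$. We may therefore define $\tilde p=p(1+\Theta)^{-1/2}$ by the binomial series. Then
\begin{equation}\label{eq:ptilde}
\beta(\tilde pv,\tilde pw)=h(v,w),\qquad\nn{\tilde pv-pv}\preceq\eps^{3/2}\|v\|_{L^2}\qquad(v,w\in V_\flat).
\end{equation}

Call a family \emph{pseudo-orthonormal} if it is $\beta$-orthogonal and $\beta(e,e)=\pm1$ for each member $e$. The vectors $|\lambda_i|^{1/2}\tilde pv_i$ with $v_i\in V_\flat$ form such a family, and their norms are $\preceq1$. Let $W$ be their $\beta$-orthogonal complement in $\fd$. The $\beta$-orthogonal projection from $\fd$ onto $W$ has norm $\preceq1$ by \eqref{eq:N1}. Since $D^\circ\preceq D$, it follows that
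\[
\nn X\preceq\sup\{\beta(X,X'):X'\in W\cap D\}\qquad(X\in W).
\]
By John's theorem~\cite{Jo}, any norm on $W$ is within a factor $\sqrt{\dim W}$ of a Euclidean norm. Choose such a Euclidean norm for $\nn\cdot$ and diagonalize $\beta$ with respect to it. The last inequality shows that the reciprocals of the eigenvalues are $\preceq1$ in absolute value. Rescaling the eigenvectors gives a pseudo-orthonormal basis of $W$ whose members have $\nn e\preceq1$.

We now have a pseudo-orthonormal basis of $\fs_n$, which we divide into three groups:
\begin{enumerate}
\item[(I)] the vectors $|\lambda_i|^{1/2}\tilde pv_i$ with $v_i\in V_\flat$;
\item[(II)] the vectors $(b,\pm b)/\sqrt2$, with $b$ in an orthonormal basis of $\fz$;
\item[(III)] the basis of $W$, and the vectors $(b,\pm b)/\sqrt2$, with $b$ in an orthonormal basis of $\fm$.
\end{enumerate}
There are $n^2-1$ vectors of each sign. Label them $e_i$, $0<|i|<n^2$, so that $\beta(e_i,e_i)=\sgn i$. The vectors in (I) keep their labels. For each sign, (II) comes next and (III) receives the largest values of $|i|$. Group (III) has at most $CnN^4$ members, so its labels satisfy $|i|\ge n^2/2$. By the Weyl law,
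\begin{equation}\label{eq:high}
|\lambda_i|^{-1}\le C\delta\quad\text{in group (III)},\qquad\quad|\lambda_i|\le C\delta^{-1}\quad\text{in all groups}.
\end{equation}
We define
\[
\cT_nv_i=|\lambda_i|^{-1/2}e_i .
\]
Then $\beta(\cT_nv,\cT_nw)=h(v,w)$, so $h$ is invariant for $[\cdot,\cdot]_n$. Hence \eqref{eq:adstar} holds for this bracket, and the Euler--Arnold equation is \eqref{eq:model}. The time derivatives of energy and helicity are multiples of $h([u_n,\omega_n]_n,u_n)$ and $h([u_n,\omega_n]_n,\omega_n)$, which vanish. Conservation of energy gives global existence. This proves Theorem~\ref{thm:main}(i).

\section{Convergence}\label{sec:convergence}

Write $\hat v=\cT_n\Pi_nv$, and define $\cK$ on $\fs_n$ by $\cK e_i=e_i/\lambda_i$. Thus $\cK\hat\omega=\hat u$ whenever $\curl u=\omega$. For $X\in\fs_n$ define $z_X\in V_\flat$ by
\[
\langle z_X,w\rangle=\beta(X,\tilde pw)\qquad(w\in V_\flat).
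\]
Then $\|z_X\|_{L^2}\preceq\nn X$, and $\tilde pz_X$ is the part of $\cK X$ in group (I).

\subsection{Consistency}

\begin{lemma}\label{lem:cons}
For fixed $v,w\in\fg$ and all $X,X'\in\fs_n$,
\begin{gather}
\nn{\hat v-pv}\preceq\eps^{3/2},\qquad\nn{[\hat v,X]}\preceq\nn X,\qquad\nn{[\hat v,\hat w]-\widehat{[v,w]}}\preceq\eps,\label{eq:C1}\\
\nn{\cK X}\preceq\nn X,\qquad\nn{[\cK X,X']}\preceq\delta\eps^{-1}\nn X\,\nn{X'},\label{eq:C2}\\
\nn{[\cK X,\hat v]-p[z_X,v]}\preceq\delta\nn X .\label{eq:C3}
\end{gather}
Furthermore,
\begin{equation}\label{eq:C4}
\nn X\preceq\eps\quad\Longrightarrow\quad\|\cT_n^{-1}X\|_r\le Cn^{-r}.
\end{equation}
\end{lemma}

\begin{proof}
The basis vectors in $\fd$ number at most $CN^7$ and have norms $\preceq1$. The corresponding coordinates of $X$ are $\pm\beta(X,e_i)$, so they are $\preceq\nn X$ in absolute value. The basis vectors in $\fd^\perp$ are orthonormal for $|\cdot|$. With \eqref{eq:high}, it follows that
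\[
\nn{\hat v}\preceq\eps^{-1}\|v\|_{L^2}\quad\text{for all }v\in\fg,\qquad\|\cT_n^{-1}X\|_{L^2}\preceq\delta^{-1/2}\nn X .
\]
By \eqref{eq:bernstein}, $\|\cT_n^{-1}X\|_r\preceq\delta^{-r-5/2}\nn X$. Now \eqref{eq:C4} follows from \eqref{eq:parameters}.

On $V_\flat$ we have $\cT_n=\tilde p$. The part of a fixed field orthogonal to $V_\flat$ decays faster than any power of $n$ in every $C^j$ norm. So \eqref{eq:ptilde} and \eqref{eq:N3} give the first estimate in \eqref{eq:C1}. The other two then follow from \eqref{eq:N2}--\eqref{eq:N4}.

Splitting $\cK X$ according to the three groups, and using \eqref{eq:ptilde} and \eqref{eq:high}, we get
\[
\cK X=pz_X+X_0+X_1,\qquad X_0\in\fz\ltimes\fz,\qquad\nn{X_0}\preceq\nn X,\qquad\nn{X_1}\preceq\delta\nn X .
\]
In particular $\nn{\cK X}\preceq\nn X$. The element $X_0$ commutes with $\fd$. By Proposition~\ref{prop:norm} and \eqref{eq:low}, bracketing with the three terms has operator norm $\preceq\eps^{-1/4}\nn X$, $\preceq\eps\nn X$ and $\preceq\delta\eps^{-1}\nn X$, respectively. This proves \eqref{eq:C2}. Finally,
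\[
[\cK X,\hat v]-p[z_X,v]=[\cK X,\hat v-pv]+[X_1,pv]+\big([pz_X,pv]-p[z_X,v]\big).
\]
The three terms have norms $\preceq\eps^{1/2}\nn X$, $\preceq\delta\nn X$ and $\preceq\eps^{3/4}\nn X$. Since $\eps^{1/2}\le\delta$, this proves \eqref{eq:C3}.
\end{proof}

Theorem~\ref{thm:main}(ii) follows from \eqref{eq:C1} and \eqref{eq:C4}, because $\Pi_n[v,w]-[v,w]$ decays faster than any power of $n$.

\subsection{Stability}

Fix a smooth solution $\omega=\curl u$ of \eqref{eq:euler} on $[0,T]$. A direct application of Gronwall's inequality to the linearized model would cost a factor $\exp(CN^c)$, which is too large. We avoid it by comparing the low modes with the linearized Euler equation.

\begin{lemma}\label{lem:stab}
Let $0\le T'\le T$, and suppose that
\[
\dot E+[\hat u,E]+[\cK E,\hat\omega]=F\quad\text{on }[0,T'],\qquad E(0)=0,
\]
with $F$ continuous. Then $\sup\nn E\preceq\sup\nn F$, uniformly in $T'$.
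\end{lemma}

\begin{proof}
Put $m=\sup\nn E$, $a=\sup\nn F$ and $z=z_E$. By \eqref{eq:N2}, \eqref{eq:C1} and \eqref{eq:C3},
\begin{equation}\label{eq:reduced}
\nn{\dot E+[pu,E]+p[z,\omega]}\preceq a+\delta m .
\end{equation}
Let $\xi(t)\in\fg$ solve the transport equation $\dot\xi+[u,\xi]+[z,\omega]=0$ with $\xi(0)=0$. Then $\|\xi\|_{k+2}\le C\sup\|z\|_{k+3}\preceq\eps^{-1/4}m$. By \eqref{eq:N4},
\[
\nn{p\dot\xi+[pu,p\xi]+p[z,\omega]}\preceq\eps^{3/4}m\le\delta m .
\]
Subtracting this from \eqref{eq:reduced} and using Duhamel's formula with \eqref{eq:N5}, we obtain $\nn{E-p\xi}\preceq a+\delta m$. For $w\in V_\flat$ with $\|w\|_{L^2}=1$, write
\[
\langle z,w\rangle=\beta(E,\tilde pw-pw)+\beta(E-p\xi,pw)+\beta(p\xi,pw).
\]
By \eqref{eq:N1}, \eqref{eq:low}, \eqref{eq:ptilde} and Lemma~\ref{lem:trunc}(b),
\begin{equation}\label{eq:zw}
|\langle z,w\rangle-h(\xi,w)|\preceq a+\delta m .
\end{equation}

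Let $\phi_{t,t'}$ be the push-forward by the flow of $u$ from time $t'$ to time $t$. It preserves brackets, is bounded on $L^2$, and carries $\omega(t')$ to $\omega(t)$. Hence
\[
\xi(t)=-\int_0^t[\phi_{t,t'}z(t'),\omega(t)]\,dt'=-\curl\int_0^t\omega(t)\times\phi_{t,t'}z(t')\,dt' .
\]
Therefore $|h(\xi(t),w)|\le C\int_0^t\|z\|_{L^2}\,dt'$, \emph{with no power of $N$}. Take the supremum over $w$ in \eqref{eq:zw} and apply Gronwall's inequality. This gives $\|z\|_{L^2}\preceq a+\delta m$.

By \eqref{eq:N3} and \eqref{eq:low}, $\nn{p[z,\omega]}\preceq\|z\|_{L^2}$. We return to \eqref{eq:reduced} and use \eqref{eq:N5} once more, obtaining $m\preceq a+\delta m$. The last term is absorbed by \eqref{eq:parameters}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The error $E=\hat\omega_n-\hat\omega$ vanishes at $t=0$ and satisfies
\[
\dot E+[\hat u,E]+[\cK E,\hat\omega]=\big(\widehat{[u,\omega]}-[\hat u,\hat\omega]\big)-[\cK E,E].
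\]
Let $m(T')=\sup_{[0,T']}\nn E$. Lemmas~\ref{lem:cons} and~\ref{lem:stab} give
\[
m\le CN^{c_0}\big(\eps+\delta\eps^{-1}m^2\big).
\]
For large $n$ we have $4C^2N^{2c_0}\delta<1$, and then the value $m=2CN^{c_0}\eps$ violates this inequality. Since $m$ is continuous and $m(0)=0$, it stays below that value. Thus
\begin{equation}\label{eq:E}
\sup_{[0,T]}\nn E\preceq\eps .
\end{equation}
By \eqref{eq:C4}, $\|\omega_n-\Pi_n\omega\|_r\le Cn^{-r}$. The field $\omega-\Pi_n\omega$ decays faster than any power of $n$, and $\curl^{-1}$ is bounded on $\fg$ in the $C^r$ norm. This completes the proof.
\end{proof}

\section{The Jacobi equation}

A Jacobi field along the geodesic with velocity $u$, translated to the identity, is a curve $y$ such that
\begin{equation}\label{eq:jacobi}
\dot y+[u,y]=v,\qquad\dot\eta+[u,\eta]+[v,\omega]=0,\qquad\curl v=\eta .
\end{equation}
This is the usual splitting (see \cite[\S2.1]{MoPr}) combined with \eqref{eq:adstar}. The Jacobi equation of the model is obtained by using $[\cdot,\cdot]_n$, $u_n$ and $\omega_n$ instead. Let $\mathcal R$ and $\mathcal R_n$ be the curvature tensors at the identity of the right-invariant $L^2$ metrics defined by $\fg$ and by $(V_n,[\cdot,\cdot]_n)$.

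\begin{theorem}\label{thm:jacobi}
For the model constructed above and all $v,w\in\fg$,
\[
\big|\langle\mathcal R_n(\Pi_nv,\Pi_nw)\Pi_nw,\Pi_nv\rangle-\langle\mathcal R(v,w)w,v\rangle\big|\le Cn^{-r}.
\]
In the setting of Theorem~\ref{thm:main}(iii), let $(y,\eta)$ be a smooth solution of \eqref{eq:jacobi}. Let $(y_n,\eta_n)$ solve the Jacobi equation of the model with initial data $(\Pi_ny(0),\Pi_n\eta(0))$. Then
\[
\sup_{0\le t\le T}\big(\|y_n-y\|_r+\|\eta_n-\eta\|_r\big)\le Cn^{-r}.
\]
\end{theorem}

\begin{proof}
Arnold's formula~\cite{Ar} expresses $\langle\mathcal R(v,w)w,v\rangle$ as a universal linear combination of inner products of $\ad_vw$, $\ad^\star_vw$, $\ad^\star_wv$, $\ad^\star_vv$ and $\ad^\star_ww$. Each of these converges at the rate $n^{-r}$, by Theorem~\ref{thm:main}(ii) and \eqref{eq:adstar}.

For the Jacobi fields, let $E_1=\hat\eta_n-\hat\eta$ and $E_2=\hat y_n-\hat y$, which vanish at $t=0$. With $E$ as in \eqref{eq:E},
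\begin{align*}
\dot E_1+[\hat u,E_1]+[\cK E_1,\hat\omega]={}&\big(\widehat{[u,\eta]}-[\hat u,\hat\eta]\big)+\big(\widehat{[v,\omega]}-[\hat v,\hat\omega]\big)\\
&-[\cK E,\hat\eta]-[\hat v,E]-[\cK E,E_1]-[\cK E_1,E].
\end{align*}
By Lemma~\ref{lem:cons} and \eqref{eq:E}, the right side has norm $\preceq\eps+\delta\nn{E_1}$. Lemma~\ref{lem:stab} and \eqref{eq:parameters} give $\nn{E_1}\preceq\eps$. Similarly,
\[
\dot E_2+[pu,E_2]=\big(\widehat{[u,y]}-[\hat u,\hat y]\big)+\cK E_1-[\cK E,\hat y]-[\cK E,E_2]-[\hat u-pu,E_2],
\]
and the right side has norm $\preceq\eps+\delta\nn{E_2}$. So $\nn{E_2}\preceq\eps$ by \eqref{eq:N5}. We conclude with \eqref{eq:C4}.
\end{proof}

The group can be made compact, as it is in two dimensions. Add $\eps^5[B,B']$ to the first component of the bracket \eqref{eq:sn}. The new algebra is
\[
\su(n)\otimes\mathbb R[\theta]/(\theta^2-\eps^5)\simeq\su(n)\oplus\su(n),
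\]
and $\beta$ is still invariant. By \eqref{eq:N1}, the added term has norm $\preceq\eps^2\nn X\,\nn{X'}$. It can be placed on the right side of each error equation above without changing the bounds. Hence Theorems~\ref{thm:main} and~\ref{thm:jacobi} also hold for $SU(n)\times SU(n)$, with the same maps $\cT_n$.

\section{Rotational symmetry on the 3-sphere}

If one prefers a cutoff at complete eigenspaces, one can adjoin the missing eigenfields to $V_n$ as central elements. They are then constant in time and negligible for smooth data, so the convergence results persist. On such a space it makes sense to ask that the bracket commute with rotations.

On the unit sphere $S^3$ the eigenvalues of $\curl$ on $\fg$ are $\pm2,\pm3,\dots$. The complexified eigenspaces $\cE_{\pm l}$ are the irreducible representations of $SO(4)$ with spins $(\frac l2,\frac l2-1)$ and $(\frac l2-1,\frac l2)$; see \cite{Fo,Ba}. In particular, they are pairwise inequivalent. The spaces $\cE_2$ and $\cE_{-2}$ are the two $\su(2)$ ideals in the algebra of Killing fields, and both act nontrivially on $\cE_3$.

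\begin{theorem}\label{thm:nogo}
There is a constant $\gamma>0$ with the following property. Let $V$ be any finite sum of curl eigenspaces on $S^3$ that contains $V_*=\cE_{-2}\oplus\cE_2\oplus\cE_3$, and let $[\cdot,\cdot]'$ be any $SO(4)$-equivariant Lie bracket on $V$. Then
\[
|\langle[a,b]'-[a,b],c\rangle|\ge\gamma
\]
for some unit vectors $a,b,c\in V_*$.
\end{theorem}

\begin{proof}
Suppose that all these differences are less than $\gamma$. We derive a contradiction when $\gamma$ is below a threshold that depends only on the true bracket on $V_*$.

The Killing form $\kappa$ of $[\cdot,\cdot]'$ is $SO(4)$-invariant. By Schur's lemma, distinct eigenspaces are $\kappa$-orthogonal, and $\kappa=\kappa_\lambda h$ on $\cE_\lambda$ for some real numbers $\kappa_\lambda$.

Since $\bigwedge^2\cE_{\pm2}\simeq\cE_{\pm2}$, the restriction of $[\cdot,\cdot]'$ to $\cE_{\pm2}$ is a multiple of the true bracket. For small $\gamma$ the multiple is nonzero, so $\cE_{\pm2}$ is a subalgebra isomorphic to $\su(2)$. Its adjoint action on $V$ is faithful and is skew-symmetric for some inner product. Thus $\kappa$ is negative definite on both $\cE_2$ and $\cE_{-2}$. As $h$ is positive on the first and negative on the second,
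\[
\kappa_2<0<\kappa_{-2}.
\]

For each sign, fix $a\in\cE_{\pm2}$ and $b\in\cE_3$ such that $c=[a,b]\in\cE_3$ is nonzero. Then $h([a,b],c)=h(a,[b,c])>0$. For small $\gamma$, both $h([a,b]',c)$ and $h(a,[b,c]')$ are positive as well. Invariance of the Killing form gives
\[
\kappa_3\,h([a,b]',c)=\kappa([a,b]',c)=\kappa(a,[b,c]')=\kappa_{\pm2}\,h(a,[b,c]').
\]
Hence $\kappa_3$ has the sign of $\kappa_2$ and also the sign of $\kappa_{-2}$, a contradiction.
\end{proof}

The theorem does not assume that helicity is invariant for $[\cdot,\cdot]'$. It rules out every equivariant Lie algebra structure on sums of curl eigenspaces whose structure constants converge.

\section{Outlook}

Theorem~\ref{thm:main} shows that the Lie group structure of the 3-D Euler equations, together with energy and helicity, is compatible with a convergent finite truncation. The convergence includes the supremum norm of the vorticity, which is the quantity monitored in \cite{MoPr}. Nothing is asserted after the smooth solution ceases to exist.

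The construction is wasteful. Only eigenfields up to a small power of $n$ are represented through their transport operators. The others serve to close the algebra, and the rate $n^{-r}$ relies on the smoothness of the solution. It would be valuable to find an economical version with an explicit formula, comparable to the sine bracket. It also remains open whether a single sequence of brackets can have infinite order on all smooth fields, and how to include harmonic fields on a general manifold with nonzero first Betti number.

\appendix

\section{Estimates for the truncation}\label{app}

We prove Lemma~\ref{lem:trunc}. Recall that $\eps^2=N^{-k}$, that $k$ is even, and that the weights $w_j$ are positive with sum one. Write $\ell_x=QL_xQ$. We use
\[
\|(1-Q)f\|_{L^2}\le N^{-k}\|\Lambda^kf\|_{L^2},\qquad\|\Lambda Q\|\le N .
\]
For a field $x$ and a kernel $Y$ that are bounded in $C^k$, these imply
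\begin{equation}\label{eq:op}
\begin{gathered}
\|QL_x\|+\|\Lambda^k\ell_x\Lambda^{-k}\|\le CN,\qquad\|(1-Q)L_xQ\Lambda^{-k}\|\le CN\eps^2,\\
\|\Lambda^kY\|\le C,\qquad\|(1-Q)Y\|\le C\eps^2 .
\end{gathered}
\end{equation}
By \eqref{eq:loss}, they apply to $x_Z(s_j)$, $x_Y(s_j)$, $Z(s_j)$ and $Y(s_j)$. If $(A,B)\in J$, then $\|A\|\le1$. For a block $A_j$ of $A$, skew-symmetry and \eqref{eq:op} give
\begin{equation}\label{eq:junk}
\|QYQA_j\|=\|A_jQYQ\|\le\|A_j\Lambda^{-k}\|\,\|\Lambda^kY\|\le C\eps^2 .
\end{equation}

\emph{Part (a).} In each block, the first component of $[\tau Z,\tau Y]-\tau[Z,Y]_\fc$ has the form
\[
[\ell_x,\ell_{x'}]-\ell_{[x,x']}=-QL_x(1-Q)L_{x'}Q+QL_{x'}(1-Q)L_xQ .
\]
After multiplication on the right by $\Lambda^{-k}$, its norm is at most $CN^2\eps^2$. The second component is $w_j$ times a difference of two terms of the form
\[
[\ell_x,QYQ]-Q[L_x,Y]Q=-QL_x(1-Q)YQ+QY(1-Q)L_xQ .
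\]
The two summands on the right are transposes of each other up to sign, and each has norm at most $CN\eps^2$. This proves the first relation.

For $(A,B)\in J$, \eqref{eq:op} gives $\|[\ell_x,A_j]\Lambda^{-k}\|\le CN\eps^2$ and $\|[\ell_x,B_j]\|\le CN\eps^2$. With \eqref{eq:junk}, this proves $[\tau Z,J]\preceq J$. The relation $[J,J]\preceq J$ follows from $\|A\|\le1$.

\emph{Part (b).} The same bounds show that each matrix product occurring in $\beta(\tau Z,J)$ or $\beta(J,J)$ has operator norm $\preceq\eps^2$. The traces are taken over a space of dimension $Nd\le CN^4$, which proves the last two estimates.

For the first, the kernel of $Y(s)-QY(s)Q$ contains only frequencies greater than $N$ on $M\times M$. Its $H^5$ norm, and hence its $C^1$ norm, is at most $CN^{5-k}$. Therefore
\[
\Big|\beta(\tau Z,\tau Y)-\sum_jw_jg(s_j)\Big|\preceq\eps^2,\qquad g=-\tr(L_{x_Z}Y+L_{x_Y}Z).
\]
The function $g$ is bounded in $C^k[0,1]$. By Jackson's theorem it is uniformly within $CN^{-k}$ of a polynomial of degree at most $N$, on which the quadrature is exact. So the sum differs from $\int_0^1g\,ds$ by at most $C\eps^2$, and \eqref{eq:transgress} applies.

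\emph{Part (c).} Write $pu=(P,R)$, and let $U$ be the unitary solution of $\dot U=-PU$, $U(t_0)=I$. Then $(A,B)=\Phi(A_0,B_0)$ is given by
\[
A=UA_0U^{-1},\qquad U^{-1}BU=B_0-\int_{t_0}^tU^{-1}[R,A]U\,dt' .
\]
Since $|pu|\preceq1$, this proves $|\Phi X|\preceq|X|$ on $\fs_n$.

In the $j$th block, $U$ is the solution operator of $\dot f=-s_jQL_uf$ on $\cH$. The projection $Q$ commutes with $\Lambda$, the operator $L_u$ is skew-symmetric, and $[\Lambda^k,L_u]$ is a differential operator of order at most $k$. Hence
\[
\Big|\frac{d}{dt}\|\Lambda^kf\|_{L^2}^2\Big|=2s_j\big|\langle[\Lambda^k,L_u]f,\Lambda^kf\rangle\big|\le C\|\Lambda^kf\|_{L^2}^2 .
\]
Thus $\|\Lambda^kU^{\pm1}\Lambda^{-k}\|\le C$ on $\cH^N$, uniformly in $N$. If $(A_0,B_0)\in J$, it follows that $\|A\Lambda^{-k}\|\le C\eps^2$. Then $\|[R,A]\|\le C\eps^2$ as in \eqref{eq:junk}, and so $\|B\|\le C\eps^2$. \qed

\end{document}
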